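\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal covers for the Weil representation]{Optimal covers for the Weil representation of a locally compact abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound for the degree of a cover on which the Weil representation becomes linear, for a Heisenberg group over any second countable locally compact abelian group $K$. The automorphisms commuting with parity always act through an eightfold cover. A fourfold cover suffices if $2K$ is closed, and a double cover if $2K=K$. None of these numbers can be lowered. The full affine symplectic group acts through a finite cover exactly when $K$ has finite exponent $N$, and then the least degree is $N$ or $2N$. We compute both least degrees for every finite $K$. We also show that the fourfold cover constructed by Gurevich and Hadani over finite fields of characteristic two exists over local fields of characteristic two, while their double cover does not.
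\end{abstract}

\maketitle

\section{Introduction}

Weil's paper \cite{W} starts from an arbitrary locally compact abelian group $A$. To the self-dual group $K=A\times\widehat A$ it attaches a Heisenberg group $H$, and a projective representation on $L^2(A)$ of the group $ASp(H)$ of automorphisms of $H$ that fix the center. The passage to a linear representation of a double cover comes later, and only for vector spaces over local fields and their adelic analogues. In characteristic two it applies to the pseudo-symplectic group, which covers just an orthogonal subgroup of the symplectic group.

Gurevich and Hadani \cite{GH} asked for an extension of this last representation to a group that covers the whole symplectic group, and they found one when the field is finite. Let $V$ be a symplectic space over $\mathbb F_{2^d}$. They proved that the projective representation of the affine symplectic group $ASp(V)$ lifts to a central extension by $\mu_4$. They also proved that $\mu_2$ suffices after pulling back to $Sp(\wt V)$, where $\wt V$ is a lift of $V$ to characteristic four.

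This leaves the question in Weil's original generality: is there always a finite cover on which the Weil representation is linear, and how small can it be?

\subsection{Main results}

We treat all Heisenberg extensions $H$ of a second countable locally compact abelian group $K$. The \emph{degree} of a subgroup of $ASp(H)$ is the least $m$ such that its projective Weil representation lifts continuously to a central extension by $\mu_m$.

\subsubsection{The optimal cover}
The role of the symplectic group is played by the centralizer $G(H)\subset ASp(H)$ of the parity automorphism. It equals $Sp(K)$ when $2K=K$, and it is all of $ASp(H)$ when $2K=0$. We prove that
\[
\deg G(H)\ \text{ divides }\
\begin{cases}
8&\text{for every }K,\\
4&\text{if $2K$ is closed in $K$},\\
2&\text{if }2K=K,
\end{cases}
\]
and that each bound is attained. The $\mu_4$ theorem of \cite{GH} is the case where $K$ is finite and $2K=0$. The natural guess that $\mu_4$ always suffices fails already for a group of exponent four.

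\subsubsection{The full affine symplectic group}
The degree of $ASp(H)$ is finite if and only if $K$ has finite exponent $N$. In that case it is $N$ or $2N$.

\subsubsection{Finite groups}
For finite $K=A\times\widehat A$ we compute both degrees. Let $d_1\le\dots\le d_n$ be the orders of the cyclic factors of the $2$-part of $A$. The degree of $G(H)$ is $4$ if this sequence begins with $2,4,\dots,2^j,2^j$ for some $j\geq1$. It is $1$ if each term of $1,d_1,\dots,d_n$ is at least four times the preceding one. Otherwise it is $2$. The degree of $ASp(H)$, which is the projective Clifford group of $A$, is $2N$ exactly when $n\ge2$ and $d_{n-1}=d_n$. We do not compute the degree of each individual infinite group.

\subsubsection{Local fields of characteristic two}
Over such a field we obtain a Weil representation of a fourfold cover of a group $ASp(V)$ that contains the pseudo-symplectic group and maps onto $Sp(V)$. This answers the question of \cite{GH} for local fields. Unlike in the finite case, the fourfold cover is needed even over $Sp(\wt V)$.

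\subsection{The method}

The group $G(H)$ acts on the $m$-th tensor power of the Heisenberg representation. On the $2$-primary part, this action commutes with operations coming from sublattices of $\Z_2^m$. A matrix that reverses the sign of the sum of four squares gives the bound $8$. The bound $4$ comes from a fixed point free isometry of order three of the lattice $D_4$. In the presence of such an automorphism every Gauss sum that occurs is congruent to $1$ modulo $3$, and this determines its phase. The outcome is a strong Stone--von Neumann property that needs neither transversal Lagrangians nor a classification of quadratic forms.

\subsection{Earlier work}

For finite $K$ of odd order it is known that the Weil representation of $Sp(K)$ is linear; see \cite{G} for finite fields, and \cite{DP,L} in general. Genestier and Lysenko \cite{GL} geometrized the results of \cite{GH} and recovered the representation by reduction from a $2$-adic field. Fintzen and Schwein \cite{FS} give a linearization criterion for certain automorphism groups of finite Heisenberg groups in characteristic two. Galindo \cite{Ga} and Korbel\'a\v r and Tolar \cite{KT} decide, for finite $K$, when $ASp(H)\to Sp(K)$ splits. That is a different extension from the central one studied here.

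Several of our tools are borrowed. Enhanced Lagrangians, and the use of a strong Stone--von Neumann property to produce a cover, are taken from \cite{GH}. Symmetric Heisenberg groups and their power maps are due to Mumford \cite{M}. The four squares argument is Zarhin's trick, which is applied in a similar way to determinant bundles in \cite{FC,P}. For finite $K$ with $2K=0$, the reduction of the fourth tensor power used below is the stabilizer code studied in \cite{ZKGG}. Proposition \ref{adic_prop} is a $2$-adic form of the transformation law of theta functions \cite{I}, in the spirit of \cite[Appendix B]{GL}. The relations in Lemma \ref{relations_lemma} parallel the computation of characters of paramodular groups in \cite{GrH}.

\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{Weil_sec} fixes the setting and states the four theorems.
\item Section \ref{reduction_sec} reduces the main theorem to totally disconnected groups.
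\item Section \ref{SvN_sec} establishes the strong Stone--von Neumann property.
\item Section \ref{tensor_sec} proves the general bounds and gives the example of degree $8$.
\item Section \ref{finite_sec} treats finite groups, and Section \ref{local_sec} treats local fields.
\item Appendix \ref{proofs_sec} contains the proofs of the technical statements.
\end{itemize}

\section{The Weil representation}\label{Weil_sec}

\subsection{General setting}

Locally compact groups are assumed second countable, so the open mapping theorem applies to them. Automorphisms and characters are continuous. We write $\T$ for the unit circle and $K[m]$ for the kernel of multiplication by $m$. Standard facts on Pontryagin duality \cite[\S24]{HR} are used freely.

\subsection{The Heisenberg group}

A \emph{Heisenberg group} is a locally compact central extension
\[
1\to\T\to H\to K\to 0
\]
of an abelian group $K$, such that the commutator pairing $\omega$, defined by $hk=\omega(h,k)kh$, identifies $K$ with its dual. We do not assume that $K$ has the form $A\times \widehat A$; compare \cite{PSV}. A subgroup $J\subset K$ is \emph{isotropic} if $J\subset J^\perp$, and \emph{Lagrangian} if $J=J^\perp$.

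Let $ASp(H)$ be the group of automorphisms of $H$ that are trivial on $\T$. Locally compact abelian extensions by $\T$ split. Hence $H$ is determined by $(K,\omega)$, and there is an exact sequence
\[
0\to K\to ASp(H)\to Sp(K)\to1,
\]
where $K$ acts by inner automorphisms and $Sp(K)=\mathrm{Aut}(K,\omega)$.

\begin{definition}
A \underline{parity} is an element $\sigma\in ASp(H)$ that induces $-1$ on $K$ and fixes the preimage of $K[2]$ pointwise. Its centralizer in $ASp(H)$ is denoted by $G(H)$.
\end{definition}

Parities exist: a lift of $-1$ acts on the preimage of $K[2]$ through a character of $K[2]$, and we can correct the lift by an extension of this character to $K$. On $L^2(A)$, the operator $f(x)\mapsto f(-x)$ induces a parity. We fix a parity $\sigma$; our results hold for every choice.

Two parities differ by an element of $K[2]^\perp=\overline{2K}$, and conjugation by $x\in K$ changes $\sigma$ by $2x$. So if $2K$ is closed, all parities are conjugate under $K$, we have $ASp(H)=K\cdot G(H)$, and the sequence
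\begin{equation}\label{G_eq}
0\to K[2]\to G(H)\to Sp(K)\to1
\end{equation}
is exact.

\subsection{The Heisenberg representation}

\begin{theorem}[Stone--von Neumann--Mackey; see {\cite[Theorem 1.2]{MNN}}]
Up to isomorphism, $H$ has exactly one irreducible unitary representation $(\pi,\cH)$ in which each $z\in\T$ acts as multiplication by $z$.
\end{theorem}

A unitary operator $U$ \emph{implements} $g\in ASp(H)$ if $U\pi(h)U^{-1}=\pi(gh)$ for all $h$. For a subgroup $B\subset ASp(H)$, let $\cU(B)$ be the group of operators implementing elements of $B$, with the strong operator topology. It is a central extension of $B$ by $\T$.

\begin{definition}
A character $\chi$ of $\cU(B)$ has \underline{weight} $m$ if $\chi(z)=z^m$ for $z\in\T$. The \underline{degree} $\deg B$ is the least positive weight of a character, or $\infty$ if there is none.
\end{definition}

The weights form a subgroup of $\Z$. If $\chi$ has weight $m>0$, then $\ker\chi$ is a closed subgroup of $\cU(B)$ and a central extension
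\[
1\to\mu_m\to\ker\chi\to B\to1 .
\]
Its action on $\cH$ is a linear Weil representation. Conversely, a linear lift $\rho$ on a central extension by $\mu_m$ gives the homomorphism $z\rho(x)\mapsto z^m$ on $\cU(B)$. None of our lower bounds uses continuity, so they hold for abstract covers as well.

\subsection{The Weil representation}

\begin{theorem}[The optimal cover]\label{main_thm}
Let $H$ be a Heisenberg group over $K$.
\begin{enumerate}
\item The degree of $G(H)$ divides $8$.
\item If $2K$ is closed, it divides $4$.
\item If $2K=K$, it divides $2$.
\end{enumerate}
In each case there is a group for which the bound is attained.
\end{theorem}

\begin{theorem}\label{affine_thm}
If $K$ has finite exponent $N$, then $\deg ASp(H)$ is $N$ or $2N$. Otherwise it is infinite.
\end{theorem}

These two theorems are proved in Section \ref{tensor_sec}.

\subsection{Finite groups}

A finite $K$ is isomorphic to $A\times\widehat A$ with its standard form. Write the $2$-part of $A$ as $\bigoplus_{j=1}^n\Z/d_j$ with $2\le d_1\le\dots\le d_n$, and put $d_0=1$.

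\begin{theorem}\label{finite_thm}
Let $K$ be finite of exponent $N$. Then
\[
\deg G(H)=\begin{cases}
1&\text{if $d_{j+1}\ge4d_j$ for all $0\le j<n$},\\
4&\text{if $(d_1,\dots,d_{j+1})=(2,4,\dots,2^j,2^j)$ for some $1\le j<n$},\\
2&\text{otherwise}.
\end{cases}
\]
The degree of $ASp(H)$ is $2N$ if $n\ge2$ and $d_{n-1}=d_n$, and $N$ otherwise.
\end{theorem}

This is proved in Section \ref{finite_sec}.

\subsection{Local fields of characteristic two}\label{local_sub}

Let $k=\mathbb F_{2^d}$, let $W_2(k)$ be its ring of Witt vectors of length two, and put $R=W_2(k)((t))$ and $F=R/2R=k((t))$. Define $\psi(r)=i^{\tr r_0}$, where $r_0$ is the constant coefficient of $r\in R$ and $\tr:W_2(k)\to\Z/4$ is the trace. On $\wt V=R^n\times R^n$ put
\[
\wt\beta((a,b),(a',b'))=a\cdot b',\qquad \wt\omega(u,v)=\wt\beta(u,v)-\wt\beta(v,u).
\]
As in \cite{GH}, the cocycle $2\wt\beta$ on $V=\wt V/2\wt V$ defines a group $V\times R$. Let $ASp(V)$ be the group of its automorphisms $(v,z)\mapsto(gv,z+\alpha(v))$ in which $g$ is $F$-linear. Weil's pseudo-symplectic group is the subgroup where $\alpha$ is a quadratic form with values in $2R\simeq F$. The formula
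\[
\alpha(v)=\wt\beta(\wt g\wt v,\wt g\wt v)-\wt\beta(\wt v,\wt v)
\]
defines a homomorphism $Sp(\wt V)\to ASp(V)$. This is \cite[Lemma 2.1]{GH}, whose proof does not use finiteness. Since transvections lift to $\wt V$, the group $ASp(V)$ maps onto $Sp_{2n}(F)$.

Pushing out along $\psi$ gives a Heisenberg group $H$ over $V$ and a homomorphism $ASp(V)\to ASp(H)$. Thus $ASp(V)$ acts projectively on $L^2(F^n)$.

\begin{theorem}\label{local_thm}
Let $n\ge1$. The projective Weil representation of $ASp(V)$ lifts to a central extension by $\mu_4$. Its pull-back to $Sp(\wt V)$ lifts to a central extension by $\mu_m$ only if $4\mid m$.
\end{theorem}

This is proved in Section \ref{local_sec}.

\section{Reduction of Heisenberg groups}\label{reduction_sec}

\subsection{Enhanced subgroups}

An \emph{enhancement} of a closed isotropic subgroup $J\subset K$ is a closed subgroup $\wt J\subset H$ that projects isomorphically onto $J$. The enhancements of $J$ form a torsor under $\widehat J$. The centralizer of $\wt J$, taken modulo $\wt J$, is a Heisenberg group $H_J$ over $J^\perp/J$. If $J$ is compact, we write $\cH^J$ for the space of $\wt J$-invariant vectors and $p_J$ for the orthogonal projection onto it. Note that compact Lagrangians are open.

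\begin{lemma}\label{reduction_lemma}
\begin{enumerate}
\item If $J$ is compact, then $\cH^J$ is the Heisenberg representation of $H_J$.
\item Let $\wt L,\wt M$ be enhanced compact Lagrangians. Then $\cH^L$ is a line, and for $v\in\cH^L$ the coefficient $\langle\pi(h)v,v\rangle$ vanishes outside $\T\wt L$. The trace of $p_Lp_M$ is $[L:L\cap M]^{-1}$ if the enhancements agree over $L\cap M$, and $0$ otherwise. The stabilizer of $\wt L$ in $\cU(ASp(H))$ is open.
\item Suppose that $J$ is compact or that $K$ is totally disconnected. If $B\subset ASp(H)$ preserves $\wt J$, then $B\to ASp(H_J)$ is covered by a continuous homomorphism $\cU(B)\to\cU(ASp(H_J))$, $U\mapsto U_J$, that is the identity on $\T$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{reduction_app}.

\begin{lemma}\label{stable_lemma}
Let $\alpha\in ASp(H)$ preserve a closed isotropic subgroup $J$, and suppose that $1-\alpha$ is an automorphism of $J$. Then $J$ has a unique $\alpha$-stable enhancement, namely $\{h\,\alpha(h)^{-1}: h\text{ lies over }J\}$.
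\end{lemma}

Indeed, the preimage of $J$ is abelian. On it, $h\mapsto h\alpha(h)^{-1}$ is a homomorphism that kills $\T$ and covers $1-\alpha$. Its image is therefore an enhancement, it is $\alpha$-stable, and every $\alpha$-stable enhancement contains it. The argument does not use the non-degeneracy of $\omega$.

\subsection{Products}\label{product_sub}

Let $K=K'\times K''$ be an orthogonal decomposition preserved by $B$. Then $\cH=\cH'\otimes\cH''$, and each $U\in\cU(B)$ factors as $U'\otimes U''$. Characters $\chi',\chi''$ of the same weight $m$ for the two factors give a well defined character $\chi'(U')\chi''(U'')$ of weight $m$. It is continuous. To see this, let $U\to1$ and normalize $U''$ so that $\langle U''v,v\rangle>0$ for a fixed unit vector $v$. Then $U'\to1$ and $U''\to1$.

\subsection{Odd and dyadic groups}

Call $K$ \emph{dyadic} if it is a union of open pro-$2$ subgroups, and \emph{odd} if it is a union of open profinite subgroups of odd order.

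\begin{proposition}\label{devissage_prop}
It suffices to prove the bounds of Theorem \ref{main_thm} when $K$ is a real vector space, an odd group, or a dyadic group.
\end{proposition}

The proof is in Appendix \ref{devissage_app}.

\section{The strong Stone--von Neumann property}\label{SvN_sec}

We consider two situations. Each comes with an automorphism $\alpha\in ASp(H)$, an integer $r$, and a function $a$ on pairs from the set $\mathcal L$ of $\alpha$-stable compact Lagrangians.

\begin{itemize}
\item \textbf{The odd case.} Here $K$ is odd, $\alpha=\sigma$ and $r=2$. For odd $m$ write $m^*=(-1)^{(m-1)/2}m$, and put $a(L,M)=1/[L:L\cap M]^*$.
\item \textbf{The Hermitian case.} Here $K$ is dyadic, $\alpha^3=1$, the relation $1+\alpha+\alpha^2=0$ holds on $K$, and $r=1$. The group $K$ is a module over $\Z_2[\mu_3]$, whose residue field is $\mathbb F_4$. So $[L:L\cap M]=4^e$ for an integer $e$, and we put $a(L,M)=(-2)^{-e}$.
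\end{itemize}

The function $a$ is symmetric, since $[L:L\cap M]=[L+M:M]=[M:L\cap M]$ by duality. In both cases $1-\alpha$ is invertible on every closed $\alpha$-stable subgroup; in the second case this follows from $(1-\alpha)(1-\alpha^2)=3$. We give each $L\in\mathcal L$ its $\alpha$-stable enhancement. By Lemma \ref{stable_lemma}, these enhancements agree on intersections.

\begin{proposition}\label{cocycle_prop}
For all $L,M,N\in\mathcal L$,
\[
\tr(p_Lp_Mp_N)^r=a(L,M)\,a(M,N)\,a(N,L).
\]
\end{proposition}

The proof is in Appendix \ref{cocycle_app}.

\begin{theorem}[The strong S-vN property]\label{SvN_thm}
There are vectors $v_L\in(\cH^L)^{\otimes r}$, for $L\in\mathcal L$, such that $\langle v_L,v_M\rangle=a(L,M)$ for all $L,M$. They are unique up to one common factor in $\T$.
\end{theorem}

\begin{proof}
Fix $N\in\mathcal L$ and a unit vector $v\in(\cH^N)^{\otimes r}$. Put $v_L=a(L,N)^{-1}p_L^{\otimes r}v$. Then
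\[
\langle v_L,v_M\rangle=\frac{\tr(p_Mp_Lp_N)^r}{a(L,N)\,a(M,N)}=a(L,M).
\]
Uniqueness holds because $a$ never vanishes.
\end{proof}

\begin{corollary}\label{SvN_cor}
If $B$ is the centralizer of $\alpha$ in $ASp(H)$, then $\cU(B)$ has a character of weight $r$.
\end{corollary}

\begin{proof}
Suppose first that $\mathcal L\neq\emptyset$, which always holds in the odd case. Let $U$ implement $g\in B$. By uniqueness there is a scalar $\chi(U)$ such that
\[
U^{\otimes r}v_L=\chi(U)\,v_{gL}\qquad\text{for all }L\in\mathcal L.
\]
Then $\chi$ is a homomorphism of weight $r$. On the open stabilizer of $\wt L$ it equals $\langle U^{\otimes r}v_L,v_L\rangle$, so it is continuous.

In general, choose an $\alpha$-stable compact open isotropic subgroup $I$, with its stable enhancement. The space $\cH\otimes\overline{\cH^I}$ is the Heisenberg representation for $K\times I^\perp/I$, with the form inverted on the second factor. The automorphism $\alpha$ acts on both factors, and $\{(x,x+I):x\in I^\perp\}$ is a stable compact Lagrangian. Now apply the first case to the operators $U\otimes1$.
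\end{proof}

\section{Tensor powers of the Heisenberg representation}\label{tensor_sec}

Until Subsection \ref{mainproof_sub} the group $K$ is dyadic. It is then a topological $\Z_2$-module, and the values of $\omega$ are roots of unity of $2$-power order.

\subsection{The Heisenberg group of a lattice}

Put $H^-=\{h\in H:\sigma(h)=h^{-1}\}$. Every element of $K$ has exactly two lifts $\pm h$ in $H^-$. For $h\in H^-$ and $c\in\Z_2$ the power $h^c\in H^-$ is defined; see Appendix \ref{lattice_app}.

Let $H_m$ be the central product of $m$ copies of $H$. It is a Heisenberg group over $K^m$, with Heisenberg representation $(\pi_m,\cH^{\otimes m})$. Give $\Z_2^m$ the standard inner product. For a sublattice $\Lambda\subset\Z_2^m$, let $H_\Lambda$ be the pull-back of $H_m$ along $K\otimes_{\Z_2}\Lambda\to K^m$. Its commutator pairing may be degenerate. For $h\in H^-$ lying over $x$, and $\lambda\in\Lambda$, define
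\[
h^\lambda=(h^{\lambda_1}\otimes\dots\otimes h^{\lambda_m},\ x\otimes\lambda)\in H_\Lambda.
\]
The group $ASp(H)$ acts diagonally on $H_\Lambda$, and $g(h^\lambda)=(gh)^\lambda$ for $g\in G(H)$.

\begin{lemma}\label{lattice_lemma}
Let $S\in GL(\Lambda)$ multiply the inner product by $\epsilon=\pm1$. There is a unique automorphism $\theta_S$ of $H_\Lambda$ such that $\theta_S(z)=z^\epsilon$ for $z\in\T$ and $\theta_S(h^\lambda)=h^{S\lambda}$. It commutes with $G(H)$.
\end{lemma}

The proof is in Appendix \ref{lattice_app}.

\subsection{The eightfold cover}

\begin{lemma}\label{anti_lemma}
Suppose that an automorphism $\theta$ of $H_m$ inverts $\T$ and commutes with $B\subset ASp(H)$. Then $\deg B$ divides $2m$.
\end{lemma}

\begin{proof}
By the Stone--von Neumann theorem, there is an antiunitary operator $\Theta$ such that $\Theta\pi_m(y)\Theta^{-1}=\pi_m(\theta y)$. For $U\in\cU(B)$, the operators $U^{\otimes m}$ and $\Theta U^{\otimes m}\Theta^{-1}$ implement the same automorphism. So $U^{\otimes m}=\chi(U)\,\Theta U^{\otimes m}\Theta^{-1}$ for a scalar $\chi(U)$. The function $\chi$ is continuous and multiplicative, and $\chi(z)=z^m/\bar z^m=z^{2m}$.
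\end{proof}

\begin{proposition}\label{eight_prop}
For dyadic $K$, the degree of $G(H)$ divides $8$.
\end{proposition}

\begin{proof}
Identify $\Z_2^4$ with the quaternions over $\Z_2$. The element $\sqrt{-7}+2\mathbf i+\mathbf j+\mathbf k$ has norm $-1$. Hence left multiplication by it is a matrix $S_0\in GL_4(\Z_2)$ with $S_0^tS_0=-1$. Apply Lemma \ref{anti_lemma} to $\theta_{S_0}$.
\end{proof}

\subsection{The fourfold cover}

\begin{proposition}\label{four_prop}
If $K$ is dyadic and $2K$ is closed, the degree of $G(H)$ divides $4$.
\end{proposition}

\begin{proof}
Let $\Lambda=\{\lambda\in\Z_2^4:\sum\lambda_j\in2\Z_2\}$. This is the set of Hurwitz quaternions of even norm. So it is stable under left multiplication $\zeta$ by $(-1+\mathbf i+\mathbf j+\mathbf k)/2$. The map $\zeta$ is an isometry, and $1+\zeta+\zeta^2=0$. Put $\alpha=\theta_\zeta$.

Let $J\subset K^4$ be the diagonal copy of $K[2]$. It is isotropic. Since $2K$ is closed,
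\[
J^\perp=\{x\in K^4:\textstyle\sum x_j\in2K\}.
\]
Using the basis $2e_1,\,e_2-e_1,\,e_3-e_1,\,e_4-e_1$ of $\Lambda$, we see that $K\otimes\Lambda\to K^4$ has image $J^\perp$ and kernel $\{x\otimes2e_1:x\in K[2]\}$. Therefore the natural map $\varphi:H_\Lambda\to H_4$ is an open map onto the preimage of $J^\perp$. Moreover, the radical $E\subset K\otimes\Lambda$ of the commutator pairing is the preimage of $J$. It is a closed $\zeta$-stable subgroup, so by Lemma \ref{stable_lemma} it has a unique $\alpha$-stable enhancement $\wt E\subset H_\Lambda$. By uniqueness, $G(H)$ preserves $\wt E$.

We claim that $\ker\varphi\subset\wt E$. Let $h\in H^-$ lie over $x\in K[2]$. Then $h^{-1}=\sigma(h)=h$, so $\varphi(h^{2e_1})=1$. Hence $\ker\varphi$ consists of the elements $h^{2e_1}$ of this form. Put $\mu=(1-\zeta)^{-1}(2e_1)\in\Lambda$. Then $x\otimes\mu\in E$, and
\[
h^{2e_1}=h^\mu\,\alpha(h^\mu)^{-1}\in\wt E .
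\]

It follows that $\wt J=\varphi(\wt E)$ is a $G(H)$-stable enhancement of $J$, and that $\varphi$ induces an isomorphism of topological groups
\[
H_\Lambda/\wt E\simeq (H_4)_J.
\]
So $\alpha$ acts on $(H_4)_J$ and commutes there with $G(H)$. We are in the Hermitian case, and Corollary \ref{SvN_cor} gives a character $\chi$ of weight $1$ for the centralizer of $\alpha$. By Lemma \ref{reduction_lemma}(3), the map $U\mapsto\chi\big((U^{\otimes4})_J\big)$ is a character of $\cU(G(H))$ of weight $4$.
\end{proof}

\subsection{A group of degree eight}

\begin{proposition}\label{example_prop}
There is a Heisenberg group with $4K=0$ and $\deg G(H)=8$.
\end{proposition}

\begin{proof}
On $\C[\Z/4]$ consider the translation $X$, the multiplication $Z$ by $i^x$, the parity operator $P$, and the multiplication $T$ by $\eta^{x^2}$, where $\eta=e^{2\pi i/8}$. The operator $T$ commutes with $P$ and normalizes the Heisenberg group $\T\langle X,Z\rangle$. For $j\in\Z$ put
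\[
(v_j,\wt L_j)=\begin{cases}\big(\delta_0,\ \langle Z\rangle\big),&j<0,\\[2pt]
\big((\delta_1+\delta_3)/\sqrt2,\ \langle X^2,-Z^2\rangle\big),&j\ge0.\end{cases}
\]
Then $\wt L_j$ is an enhanced Lagrangian that fixes $v_j$, and $Pv_j=v_j$. We have $Tv_j=v_j$ for $j<0$, while $Tv_j=\eta v_j$ for $j\ge0$. In particular $P$ and $T$ normalize every $\wt L_j$.

Let $\cH$ be the restricted tensor product of the spaces $\C[\Z/4]$ with respect to the vectors $v_j$. The Heisenberg groups of the factors, together with the compact group $\prod\wt L_j$, generate a Heisenberg group $H$ that acts irreducibly on $\cH$. Here $K$ is the restricted product of copies of $(\Z/4)^2$ with respect to the subgroups $L_j$. The operator $\bigotimes P$ implements a parity.

Since $(v_j,\wt L_j)=(v_{j+1},\wt L_{j+1})$ for all $j$ but one, the shift $j\mapsto j+1$ defines an operator $\Sigma\in\cU(G(H))$. The operator
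\[
U=\bigotimes_{j<0}T\ \otimes\ \bigotimes_{j\ge0}\eta^{-1}T
\]
also belongs to $\cU(G(H))$, and $\Sigma U\Sigma^{-1}=\eta U$. So $\eta$ is a commutator, and every weight is divisible by $8$. Proposition \ref{eight_prop} gives equality.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm}}\label{mainproof_sub}

We use Proposition \ref{devissage_prop}, together with Weil's theorem \cite[Chapter IV]{W}: for a symplectic vector space over a local field of characteristic zero, the group $\cU(Sp)$ has a character of weight $2$. This covers real vector spaces. For odd $K$, Corollary \ref{SvN_cor} gives weight $2$. For dyadic $K$, the first two bounds are Propositions \ref{eight_prop} and \ref{four_prop}.

If $K$ is dyadic and $2K=K$, then $K[2]=0$ by duality, so multiplication by $2$ is an automorphism. Thus $K$ is a locally compact $\Q_2$-vector space. It is therefore finite dimensional, and Weil's theorem applies again.

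The value $8$ is attained by Proposition \ref{example_prop}. The value $4$ is attained for $K=\mathbb F_2^4$; see Subsection \ref{degG_sub}. The value $2$ is attained for $K=\R^2$, since the metaplectic extension of $SL_2(\R)$ is not trivial \cite{W}.\qed

\subsection{Proof of Theorem \ref{affine_thm}}\label{affineproof_sub}

The values of $\omega$ are commutators in $\cU(ASp(H))$. So a character of weight $m$ can exist only if $mK=0$. It remains to find a character of weight $2N$ when $K$ has exponent $N$. By Subsection \ref{product_sub}, we may assume that $N$ is odd or a power of $2$.

\textbf{Case 1: $N$ is odd.} We have $\cU(ASp(H))=\pi(H)\,\cU(G(H))$, and the two factors meet in $\T$. The map $h\mapsto h^N$ is an $ASp(H)$-invariant character of $H$. Hence each character $\chi$ of $\cU(G(H))$ of weight $m$ gives a character
\begin{equation}\label{glue_eq}
\pi(h)U\mapsto h^{mN}\chi(U)^N
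\end{equation}
of weight $mN$, provided this map is continuous. Take $m=2$ and $\chi$ from Corollary \ref{SvN_cor}. Let $L\in\mathcal L$, and let $v\in\cH^L$ be a unit vector. If $\pi(h)U$ stabilizes $\wt L$, then $U$ preserves $L$, hence also $\wt L$, and so $h\in\T\wt L$. On this open subgroup the map \eqref{glue_eq} equals $\langle\pi(h)Uv,v\rangle^{2N}$, which is continuous.

\textbf{Case 2: $N=2$.} Here $\sigma=1$, and Proposition \ref{four_prop} applies.

\textbf{Case 3: $N\ge4$ is a power of $2$.} Let $\mathbf 1=(1,\dots,1)\in\Z_2^N$. We first construct $S\in GL_N(\Z_2)$ such that
\[
S^tS=-1,\qquad S\mathbf 1\equiv\mathbf 1\pmod N.
\]
Choose $y\equiv1\pmod4$ with $y^2=1-2N$. Then $y\equiv1\pmod N$, and the vector $w=(1,\dots,1,y)$ satisfies $(w,w)=-N$. Let $S_1$ be the direct sum of $N/4$ copies of $S_0$. The vector $w_1=S_1\mathbf 1$ has odd coordinates, and $(w_1,w_1)=-N$. After changing the signs of some rows of $S_1$, we may assume that exactly one coordinate of $w_1$ is $3$ modulo $4$. Then $u=(w-w_1)/2$ has exactly one odd coordinate, so $(u,u)$ is a unit. The reflection in $u$ is therefore integral, and it carries $w_1$ to $w$. Let $S$ be $S_1$ followed by this reflection.

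We claim that $\theta_S$ commutes with every $g\in ASp(H)$. For $h\in H^-$, the element $h^{N/2}$ is both fixed and inverted by $\sigma$, so $h^N=1$. Hence $gh=zk$ with $k\in H^-$ and $z\in\mu_N$. Then
\[
\theta_S\,g(h^\lambda)=z^{-(\lambda,\mathbf 1)}k^{S\lambda},\qquad
g\,\theta_S(h^\lambda)=z^{(S\lambda,\mathbf 1)}k^{S\lambda}.
\]
These agree, since $(S\lambda,\mathbf 1)\equiv(S\lambda,S\mathbf 1)=-(\lambda,\mathbf 1)\pmod N$. Lemma \ref{anti_lemma} now gives a character of weight $2N$.\qed

\section{Splitting of the Weil representation for finite groups}\label{finite_sec}

The degree for a finite $K$ is the least common multiple of the degrees for its odd part and its $2$-part. This follows from Subsection \ref{product_sub} and the embeddings $U\mapsto U\otimes1$.

For the odd part, the parity operator has trace $1$, so it commutes exactly with $\cU(G(H))$. The ratio of the determinants on its two eigenspaces is a character of weight $1$. Formula \eqref{glue_eq} then gives weight $N$ for $ASp(H)$.

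From now on $A=\bigoplus\Z/d_j$ is a $2$-group of \emph{type} $D=(d_1,\dots,d_n)$. We take $\cH=\C[A]$ with the parity $f(x)\mapsto f(-x)$, and write $G(D)$ for $G(H)$. Let $X_j$ be translation in the $j$-th variable. Let $Z_j$ and $T_j$ be multiplication by $e^{2\pi ix_j/d_j}$ and $e^{\pi ix_j^2/d_j}$ respectively. Then $T_j\in\cU(G(D))$.

\subsection{Obstructions}

\begin{lemma}\label{relations_lemma}
Let $\chi$ be a character of $\cU(G(D))$ of weight $m$, and put $t_j=\chi(T_j)$.
\begin{enumerate}
\item We have $t_j^4=(-1)^m$.
\item If $d_j=2$, then $m$ is even and $t_j^2=i^m$.
\item If $1\le j<n$ and $r=d_{j+1}/d_j$, then $t_j^r=t_{j+1}^r=\pm1$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{relations_app}.

\subsection{Descent to smaller types}

\begin{proposition}\label{adic_prop}
If $d_1\ge4$, then $\deg G(D)$ divides $2$. If $d_1\ge8$, then $\deg G(D)$ divides $\deg G(D/2)$.
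\end{proposition}

\begin{lemma}\label{descent_lemma}
\begin{enumerate}
\item Suppose that $d_1=2$ and $d_j\ge4$ for $j\ge2$. If $\deg G(d_2/2,\dots,d_n/2)$ divides $2$, then so does $\deg G(D)$.
\item Suppose that $d_1=4$ and $d_j\ge16$ for $j\ge2$. Then $\deg G(D)$ divides $\deg G(d_2/4,\dots,d_n/4)$.
\end{enumerate}
\end{lemma}

The proofs are in Appendices \ref{adic_app} and \ref{descent_app}. The empty type has degree $1$.

\subsection{The degree of $G(H)$}\label{degG_sub}

By Proposition \ref{four_prop}, the degree divides $4$. Call $D$ \emph{sparse} if $d_{j+1}\ge4d_j$ for $0\le j<n$. Call it \emph{obstructed} if it begins with $(2,4,\dots,2^j,2^j)$ for some $j\ge1$.

Suppose that there is a character of weight $1$. By Lemma \ref{relations_lemma}(1), each $t_j$ has order $8$. Parts (2) and (3) then show that $D$ is sparse. Conversely, let $D$ be sparse and not empty. If $d_1\ge8$, then $D/2$ is sparse. If $d_1=4$, then $(d_2/4,\dots,d_n/4)$ is sparse. So Proposition \ref{adic_prop} and Lemma \ref{descent_lemma}(2) give $\deg G(D)=1$, by induction on $|A|$.

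Suppose that $D$ is obstructed and that there is a character of weight $2$. Lemma \ref{relations_lemma} gives $-1=t_1^2=\dots=t_j^2$. It also gives $t_j=\pm1$, because $d_{j+1}=d_j$. This contradiction shows that $\deg G(D)=4$. Conversely, let $D$ be neither obstructed nor empty. If $d_1\ge4$, the degree divides $2$ by Proposition \ref{adic_prop}. If $d_1=2$, then all other $d_j$ are at least $4$, and $(d_2/2,\dots,d_n/2)$ is not obstructed. So the degree divides $2$ by Lemma \ref{descent_lemma}(1) and induction.

\subsection{The degree of $ASp(H)$}

Let $n\geq1$ and $N=d_n$. By Theorem \ref{affine_thm}, we only have to decide whether weight $N$ occurs. For $h,k\in H$ we have
\begin{equation}\label{power_eq}
(hk)^N=h^Nk^N\omega(h,k)^{N/2}.
\end{equation}

Suppose that $n\ge2$ and $d_{n-1}=N$, and let $\chi$ have weight $N$. The ratio $\varepsilon(x)=\chi(\pi(h))/h^N$ depends only on the image $x\in K$ of $h$. It is $Sp(K)$-invariant, and
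\begin{equation}\label{refine_eq}
\varepsilon(x+y)=\varepsilon(x)\,\varepsilon(y)\,\omega(x,y)^{N/2}.
\end{equation}
The last two factors of $A$ give an orthogonal summand $(\Z/N)^4$ of $K$, with symplectic basis $e_1,f_1,e_2,f_2$. The group $Sp_4(\Z/N)$ is transitive on the vectors of order $N$, so $\varepsilon$ is constant on them. The pair $(e_1,e_2)$ shows that this constant is $1$. The pair $(e_1,f_1)$ shows that it is $-1$. Hence the degree is $2N$.

Now suppose that $d_{n-1}<N$. If $N=2$, then $ASp(H)=G(2)$, which has degree $2$. So let $N\ge4$. Put $\varepsilon(x)=-1$ if $x$ has order $N$, and $\varepsilon(x)=1$ otherwise. The form $\omega^{N/2}$ descends to the symplectic form on $K/K[N/2]\simeq\mathbb F_2^2$, so \eqref{refine_eq} holds. By \eqref{power_eq}, $\phi(h)=\varepsilon(x)h^N$ is an $ASp(H)$-invariant character of $H$.

Let $\chi$ be a character of $\cU(G(D))$ of weight $4$. The group $\pi(H)\cap\cU(G(D))$ is generated by $\T$, the operators $Z_j^{d_j/2}=T_j^{d_j}$, and their Fourier conjugates $X_j^{d_j/2}$. On these operators $\phi=1$, and $\chi=t_j^{d_j}=1$ by Lemma \ref{relations_lemma}. So $\pi(h)U\mapsto\phi(h)\chi(U)^{N/4}$ is a well defined character of weight $N$. Theorem \ref{finite_thm} is proved.\qed

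\section{The Weil representation over a local field of characteristic two}\label{local_sec}

We prove Theorem \ref{local_thm}, in the notation of Subsection \ref{local_sub}.

\subsection{The fourfold cover}

Since $2V=0$, we have $ASp(H)=G(H)$. Theorem \ref{main_thm}(2) gives a cover of this group by $\mu_4$, and we pull it back to $ASp(V)$.

\subsection{Failure of the splitting}

By restriction to $SL_2(R)$, we may assume that $n=1$. Let $E$ be the group of pairs $(g,U)$, where $g\in SL_2(R)$ and $U$ implements the image of $g$. Let $E'$ be its commutator subgroup. It suffices to show that $(1,i)\in E'$.

For $v\in R^2$, let $W(v)$ be the operator by which $(v\bmod 2,\ \wt\beta(v,v))$ acts. Then
\[
W(u)W(v)=\psi(\wt\omega(u,v))\,W(u+v),\qquad W(2v)=1,
\]
and $(g,U)\in E$ means that $UW(v)U^{-1}=W(gv)$ for all $v$. On $L^2(F)$ we may take
\[
W(a,b)f(x)=\psi(ab+2bx)f(x+a).
\]
Note that for $x\in F$ both $2x$ and $x^2$ are well defined elements of $R$.

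Let $\tau_v(c)$ be the transvection $y\mapsto y+c\,\wt\omega(v,y)v$, and let $Q(c)$ be multiplication by $\psi(cx^2)$. Then $Q(c)W(a,b)Q(c)^{-1}=W(a,b-ca)$. So $\nu(c)=(\tau_{(0,1)}(c),Q(c))$ defines a homomorphism $\nu:R\to E$. The operator $f(x)\mapsto|t|^{1/2}f(tx)$ implements $\mathrm{diag}(t^{-1},t)$, and this pair conjugates $\nu(c)$ to $\nu(t^2c)$. Since $t^2-1$ is a unit, every $\nu(c)$ lies in $E'$.

Choose $b\in W_2(k)$ with $\tr(b^2)$ odd, so that $\psi(b^2)=\pm i$. Modulo $2$ we have $x^2=\sum x_j^2t^{2j}$, and the trace on $k$ is invariant under squaring. Hence
\[
Q(2b^2)=W(0,b),\qquad Q(2b^2/t)=1.
\]
Conjugating in $E$, we obtain for every unimodular vector $v$
\[
\big(\tau_v(2b^2),\,W(bv)\big)\in E',\qquad\big(\tau_v(2b^2/t),\,1\big)\in E'.
\]
If $\wt\omega(u,v)=s$ is a unit, then evaluation on $u$ and $v$ shows that
\[
\tau_u(2c)\,\tau_v(2c)\,\tau_{u+v}(2c)=(1+2cs)\cdot\mathrm{Id}.
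\]
First take $s=1$ and $c=b^2$. Since $W(bu)W(bv)W(bu+bv)=\psi(b^2)$, we get $(1+2b^2,\psi(b^2))\in E'$. Next take $s=t$ and $c=b^2/t$. We get $(1+2b^2,1)\in E'$. The quotient of these two elements is $(1,\pm i)$.\qed

\appendix

\section{Proofs of the technical statements}\label{proofs_sec}

\subsection{Proof of Lemma \ref{reduction_lemma}}\label{reduction_app}

(1) The space $\cH$ is the Hilbert sum of the eigenspaces of $\wt J$. Since $K\to\widehat J$ is onto, $H$ permutes them transitively, and the stabilizer of each is the centralizer of $\wt J$. So $\cH^J\neq0$. A proper closed $H_J$-invariant subspace of $\cH^J$ generates a proper closed $H$-invariant subspace of $\cH$, and hence is zero.

(2) By (1), $\cH^L$ is a line. If $h\notin\T\wt L$, then $\pi(h)$ moves it to another eigenspace, so the coefficient vanishes. For a unit vector $w\in\cH^M$ we have $\tr(p_Lp_M)=\int_{\wt L}\langle\pi(l)w,w\rangle\,dl$, which gives the stated value. In particular this trace is at most $1/2$ unless $\wt L=\wt M$. So if $v\in\cH^L$ is a unit vector, every $U$ with $|\langle Uv,v\rangle|^2>1/2$ stabilizes $\wt L$.

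(3) If $J$ is compact, restrict $U$ to $\cH^J$.

Let $K$ be totally disconnected. By self-duality, every compact subset of $K$ lies in a compact open subgroup. If $I$ is a compact open subgroup, any maximal isotropic subgroup containing $I\cap I^\perp$ is a compact Lagrangian $L$. Enhance $L$ so that $\wt L$ agrees with $\wt J$ over $L\cap J$, and let $v\in\cH^L$ be a unit vector. Let $\mathcal S$ be the linear span of the vectors $\pi(h)v$. Two enhancements of compact open subgroups agree on a smaller open subgroup. Hence $\mathcal S$ consists of all vectors fixed by some enhanced compact open subgroup, and $\cU(B)$ preserves it.

For $f,f'\in\mathcal S$ put
\[
(f,f')_J=\int_{\wt J}\langle\pi(y)f,f'\rangle\,dy.
\]
By (2), the integrand has compact support. So the integral may be taken over a large compact open subgroup of $\wt J$, and this shows that the form is positive semidefinite. The group $H_J$ acts unitarily on the associated Hilbert space $\cH'$.

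The image $v'$ of $v$ in $\cH'$ is not zero, because $(v,v)_J$ is the volume of $L\cap J$. The vector $\pi(h)v$ is an eigenvector of $\wt L\cap\wt J$, so it is null unless $h$ lies over $(L\cap J)^\perp=L+J^\perp$. Hence $v'$ is cyclic for $H_J$. It is fixed by an enhancement of the compact Lagrangian $(L\cap J^\perp+J)/J$. As in (2), this determines its matrix coefficient. Therefore $\cH'$ is the Heisenberg representation of $H_J$.

An operator $U\in\cU(B)$ multiplies $(\ ,\ )_J$ by a positive constant. Let $U_J$ be the positive multiple of the induced operator that is unitary. Then $U\mapsto U_J$ is a homomorphism with the required algebraic properties. Let $U\to1$ and fix $h$. By (2), eventually $v$ and $\pi(h)v$ are eigenvectors of $U$, with eigenvalues tending to $1$. The positive constant is then $1$. So $U_J\to1$ on a total subset of $\cH'$, which proves continuity.\qed

\subsection{Proof of Proposition \ref{devissage_prop}}\label{devissage_app}

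The identity component of $K$ is $\R^m\times C$, where $C$ is the largest compact connected subgroup of $K$. The group $C$ is divisible, and $\widehat C$ is discrete and torsion free. In particular the map $C\to\widehat C$ given by $\omega$ is trivial, so $C$ is isotropic.

We show that $C$ has a unique $\sigma$-stable enhancement. Let $s:C\to H$ be a continuous homomorphic section. Then $\delta(x)=s(x)\,\sigma(s(x))$ is a character of $C$, and $s(C)$ is $\sigma$-stable exactly when $\delta=1$. Multiplying $s$ by $\xi\in\widehat C$ multiplies $\delta$ by $\xi^2$. Since $\sigma$ is a parity, $\delta$ is trivial on $C[2]$. So $\delta$ has a square root in the discrete group $\widehat C$, and this root is unique.

By uniqueness, $G(H)$ preserves this enhancement. Put $K_1=C^\perp/C$. Since $C=2C$, every element of $K_1[2]$ lifts to $K[2]$. So $\sigma$ induces a parity of $H_C$, and by Lemma \ref{reduction_lemma}(3) the degree of $G(H)$ divides that of $G(H_C)$. The group $K/C^\perp\simeq\widehat C$ is torsion free, so $2C^\perp=2K\cap C^\perp$. This subgroup contains $C$. Hence each of the conditions ``$2K$ is closed'' and ``$2K=K$'' passes to $K_1$.

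The identity component of $K_1$ is $\R^m$. Its annihilator $K'$ is the union of the compact subgroups of $K_1$, so it meets $\R^m$ trivially. Thus $\omega$ is non-degenerate on $\R^m$, and $K_1=\R^m\times K'$. The group $K'$ is totally disconnected and is a union of open profinite subgroups. It is therefore the orthogonal product of a dyadic group and an odd group. All three factors are characteristic and inherit the hypotheses. Now apply Subsection \ref{product_sub}.\qed

\subsection{Proof of Proposition \ref{cocycle_prop}}\label{cocycle_app}

Let $\xi$ be the left hand side divided by the right hand side. The three projections have rank one, so
\[
|\tr(p_Lp_Mp_N)|^2=\tr(p_Lp_M)\tr(p_Mp_N)\tr(p_Np_L).
\]
By Lemma \ref{reduction_lemma}(2), this gives $|\xi|=1$.

Put $I=L\cap M\cap N$ and $Y=\{(l,m)\in L/I\times M/I:\ l+m\in N/I\}$. Let $s_L,s_M,s_N$ be the sections given by the enhancements. They agree on $I$, so the equation
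\[
s_L(l)\,s_M(m)=q(l,m)\,s_N(l+m)
\]
defines a function $q:Y\to\T$. By Lemma \ref{reduction_lemma}(2),
\begin{equation}\label{Gauss_eq}
\tr(p_Lp_Mp_N)=[L:I]^{-2}\sum_{y\in Y}q(y).
\end{equation}
The function $q$ is $\alpha$-invariant, and $q(0)=1$. For $y=(l,m)$ and $y'=(l',m')$ we have $q(y+y')=q(y)q(y')b(y,y')$, where $b(y,y')=\omega(l',m)$ is a bicharacter.

\textbf{The odd case.} Here $q(-y)=q(y)$ and $|Y|$ is odd, so $q(y)=b(y/2,y)$. Let $Y_0$ be the radical of $b$. The classical evaluation of quadratic Gauss sums gives $(\sum q)^2=|Y_0|^2\,|Y/Y_0|^*$. Hence $\xi$ is a quotient of integers congruent to $1$ modulo $4$. Since $|\xi|=1$, we get $\xi=1$.

\textbf{The Hermitian case.} Here $Y$ is a $2$-group, so the values of $q$ lie in some $\mu_{2^c}$. Thus $\xi$ belongs to the ring $\mathcal O=\Z[\tfrac12,\mu_{2^c}]$, and $\xi\bar\xi=1$. So $\xi$ is a unit at all odd primes. There is only one prime of $\Q(\mu_{2^c})$ above $2$, so $\xi$ is a unit there too. All its conjugates have absolute value $1$, because the field is abelian. By Kronecker's theorem $\xi$ is a root of unity, necessarily of $2$-power order.

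The only fixed point of $\alpha$ on $Y$ is $0$, so $\sum q\equiv1\pmod{3\mathcal O}$. The numbers $[L:I]^2$ and $-2$ are also congruent to $1$ modulo $3$. By \eqref{Gauss_eq}, $\xi\equiv1\pmod{3\mathcal O}$. If $\xi\ne1$, then $1-\xi$ divides $2$ and is a unit of $\mathcal O$, which is impossible. So $\xi=1$.\qed

\subsection{Proof of Lemma \ref{lattice_lemma}}\label{lattice_app}

Let $h,k,l\in H^-$ and $z\in\T$ satisfy $hk=zl$. Applying $\sigma$ gives $z^2=\omega(h,k)$. On a compact open subgroup of $K$, the form $\omega$ takes values in some $\mu_{2^e}$. The part of $\mu_{2^{e+1}}H^-$ over that subgroup is therefore a closed subgroup of $H$, and it is a pro-$2$ group. So $h^c$ is defined for $c\in\Z_2$, and it is continuous in $h$ and $c$. For integers $c$, and then for all $c$ by continuity,
\[
h^ck^c=\omega(h,k)^{c(c-1)/2}(hk)^c=z^{c^2}l^c.
\]
Hence the following relations hold in $H_\Lambda$:
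\begin{align*}
h^\lambda h^\mu&=h^{\lambda+\mu},& (h^c)^\lambda&=h^{c\lambda},\\
h^\lambda k^\mu&=\omega(h,k)^{(\lambda,\mu)}k^\mu h^\lambda,& h^\lambda k^\lambda&=z^{(\lambda,\lambda)}l^\lambda\quad\text{if }hk=zl.
\end{align*}

Let $\Gamma$ be the abstract group generated by a central copy of $\T$ and symbols $h^\lambda$, subject to these relations. It maps onto $H_\Lambda$, injectively on $\T$. In $\Gamma/\T$ the symbols commute, depend only on $\lambda$ and on the image of $h$ in $K$, and are biadditive and $\Z_2$-balanced. So the map $\Gamma/\T\to K\otimes_{\Z_2}\Lambda$ has an inverse, and $\Gamma\simeq H_\Lambda$.

The substitution $z\mapsto z^\epsilon$, $h^\lambda\mapsto h^{S\lambda}$ preserves the relations. It therefore defines an endomorphism $\theta_S$, with inverse $\theta_{S^{-1}}$. It commutes with $G(H)$ on the generators. Finally, let $(\lambda_j)$ be a basis of $\Lambda$. The map $(z,(h_j))\mapsto z\prod h_j^{\lambda_j}$, with $h_j\in H^-$, is a proper continuous surjection onto $H_\Lambda$, hence a quotient map. Its composite with $\theta_S$ is continuous. So $\theta_S$ is continuous.\qed

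\subsection{Proof of Lemma \ref{relations_lemma}}\label{relations_app}

Fix $j$ and drop it from the notation. Let $\Phi$ be the Fourier transform in the $j$-th variable, with kernel $d^{-1/2}e^{2\pi ixy/d}$, and let $\eta=e^{2\pi i/8}$. Since $d$ is even, $\sum_{x\bmod d}e^{\pi ix^2/d}=\eta\sqrt d$. So $T'=\Phi T\Phi^{-1}$ has kernel $\eta\, d^{-1/2}e^{-\pi i(x-y)^2/d}$, and
\[
TT'T=\eta\,\Phi .
\]
As $\Phi^4=1$, we get $t^{12}=(-1)^m$. As $T^{2d}=1$, the order of $t$ is a power of $2$. Hence $t^8=1$, and (1) follows. If $d=2$, then $T^4=1$ and $\Phi^2=1$. So $t^4=1$ and $t^6=i^m$, which gives (2).

For (3), let $C$ be multiplication by $e^{2\pi ix_jx_{j+1}/d_j}$. Automorphisms of $A$ act on $\C[A]$ by elements of $\cU(G(D))$. The substitutions $x_j\mapsto x_j\pm x_{j+1}$ conjugate $T_j$ to $T_jC^{\pm1}T_{j+1}^r$. The substitution $x_{j+1}\mapsto x_{j+1}+rx_j$ conjugates $T_{j+1}$ to $T_{j+1}CT_j^r$. Therefore $\chi(C)^{\pm1}t_{j+1}^r=1$ for both signs, and $\chi(C)t_j^r=1$.\qed

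\subsection{Proof of Proposition \ref{adic_prop}}\label{adic_app}

\subsubsection{The $2$-adic model}
For $s\in\{1,\frac12\}$, let $\psi_s(x)=e^{2\pi isx}$ be the character of $\Q_2$ with kernel $s^{-1}\Z_2$. On $\Q_2^n\times\Q_2^n$ put $\langle(u,v),(u',v')\rangle=u\cdot v'-u'\cdot v$. The operators
\[
W_s(u,v)f(x)=\psi_s(v\cdot x+v\cdot u/2)\,f(x+u)
\]
on $L^2(\Q_2^n)$ satisfy $W_s(y)W_s(y')=\psi_s(\langle y,y'\rangle/2)\,W_s(y+y')$.

We use the following facts from \cite{W,R}. There is a double cover of $Sp_{2n}(\Q_2)$, independent of $s$, with representations $\rho_s$ such that $\rho_s(\wt\gamma)W_s(y)\rho_s(\wt\gamma)^{-1}=W_s(\gamma y)$. The matrices
\[
\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix}
\]
have lifts, independent of $s$, that act as follows. The first multiplies $f(x)$ by $\psi_s(-x\cdot cx/2)$. The second multiplies the $\psi_s$-Fourier transform $\hat f(v)$ by $\psi_s(v\cdot bv/2)$. The third sends $f(x)$ to $\kappa_s(\det a)|\det a|^{-1/2}f(a^{-1}x)$. Here $\kappa_s$ equals $1$ on squares, and $\kappa_s(x)^2$ is the Hilbert symbol $(x,-1)$. The non-trivial element of the kernel of the cover acts as $-1$.

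Regard $D$ as a diagonal matrix, and put $O=\Z_2^n$ and $M=DO\times O$. The dual lattice is $M^*=O\times D^{-1}O$. Since $4\mid d_1$, the operators $W_s(y)$ with $y\in M$ form a group. Its space of invariants is
\[
\cH_s=\C[s^{-1}O/DO],
\]
the Heisenberg representation of type $sD$. Let $\Gamma\subset Sp_{2n}(\Q_2)$ be the stabilizer of $M$, and let $\wt\Gamma$ be its double cover. As $-1$ is central in $\Gamma$, restriction to $\cH_s$ gives homomorphisms $r_s:\wt\Gamma\to\cU(G(sD))$.

\subsubsection{The map $\Gamma\to G(D)$ is onto}
(For the surjection onto $Sp(K)$, compare \cite{B}.) We have $K=M^*/M$. Choose a basis $e_j,f_j$ of $M^*$ with $\langle e_j,f_j\rangle=1/d_j$ and with the $n$ planes mutually orthogonal. Given $g\in Sp(K)$, lift $ge_j,gf_j$ to $e_j',f_j'\in M^*$. Then $d_je_j',d_jf'_j\in M$, and the two families have the same pairings modulo $\Z_2$. For $j=1,\dots,n$ in turn, divide $e_j'$ by the unit $d_j\langle e'_j,f'_j\rangle\equiv1\pmod{d_j}$, and then replace each later vector $x$ by
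\[
x-d_j\langle x,f_j'\rangle e_j'+d_j\langle x,e_j'\rangle f_j'.
\]
These steps change nothing modulo $M$, and they make the pairings equal. The resulting symplectic map sends $M^*$ into itself and has determinant $1$. So it lies in $\Gamma$, and it lifts $g$.

The kernel $K[2]$ in \eqref{G_eq} is generated by the operators $Z_j^{d_j/2}$ and $X_j^{d_j/2}$. They come from the unipotent elements of $\Gamma$ with $c=E_{jj}$ and with $b=d_j^2E_{jj}$, where $E_{jj}$ is the matrix unit.

\subsubsection{The kernel}
Suppose that $r_1(\wt\gamma)$ is a scalar, where $\gamma=\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)$. Then $W_1(\gamma y)=W_1(y)$ on $\cH_1$ for all $y\in M^*$. This means that $\gamma y-y\in M$ and $\langle y,\gamma y\rangle\in2\Z_2$. In particular
\[
(a-1)O\subset DO,\qquad cO\subset O,\qquad bD^{-1}O\subset DO,
\]
and the numbers $u\cdot cu$ and $v\cdot bv$ lie in $2\Z_2$ for $u\in O$ and $v\in D^{-1}O$. Hence $a\in GL(O)$ and $(a^{-1}-1)O\subset DO$. It follows that $u\cdot ca^{-1}u$ and $v\cdot a^{-1}bv$ lie in $2\Z_2$ as well. Write
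\[
\gamma=\begin{pmatrix}1&0\\ca^{-1}&1\end{pmatrix}
\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix}
\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix}.
\]
A function $f\in\cH_s$ is supported on $s^{-1}O$, and its Fourier transform is supported on $s^{-1}D^{-1}O$. So both unipotent factors fix $f$. Also $f(a^{-1}x)=f(x)$. Therefore
\[
r_s(\wt\gamma)=\epsilon\,\kappa_s(\det a),\qquad\det a\equiv1\pmod{d_1},
\]
with a sign $\epsilon$ that does not depend on $s$.

Since $4\mid d_1$, we have $(\det a,-1)=1$. So the only scalars in $r_1(\wt\Gamma)$ are $\pm1$, and $z\,r_1(\wt\gamma)\mapsto z^2$ is a character of $\cU(G(D))$ of weight $2$.

If $8\mid d_1$, then $\det a$ is a square. So $r_{1/2}(\wt\gamma)=r_1(\wt\gamma)$ whenever the latter is a scalar. A character $\chi$ of weight $m$ for $D/2$ then gives the well defined character $z\,r_1(\wt\gamma)\mapsto z^m\chi(r_{1/2}(\wt\gamma))$ for $D$.\qed

\subsection{Proof of Lemma \ref{descent_lemma}}\label{descent_app}

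Both parts use the same observation: the function on $\mathbb F_2^2$ that is $1$ at zero and $-1$ elsewhere is a quadratic refinement of the symplectic form. Accordingly, for $x\in K$ put $\varepsilon(x)=1$ if $x\in2K$, and $\varepsilon(x)=-1$ otherwise.

(1) The radical of $\omega$ on $K[2]$ is $K[2]\cap2K$, and the quotient is $\mathbb F_2^2$. So $\varepsilon(x+y)=\varepsilon(x)\varepsilon(y)\omega(x,y)$ on $K[2]$. For $x\in K[2]$ choose a lift $h$ with $h^2=1$, which is unique up to sign, and put
\[
s(x)=\varepsilon(x)\,h\otimes h\in H_2 .
\]
If $hk=zl$ for three such lifts, then $z^2=\omega(h,k)$. Hence $s$ is a homomorphism. Its image is a $G(D)$-stable enhancement of the diagonal copy $J$ of $K[2]$ in $K^2$.

The images $K_+$ and $K_-$ of $\{(x,x)\}$ and $\{(x,-x)\}$ in $J^\perp/J$ are orthogonal and meet in zero. Each is isomorphic to $K/K[2]$, so $J^\perp/J=K_+\times K_-$ by counting. Let $H_\pm$ be the corresponding Heisenberg groups. The group $H_+$ is generated by $\T$ and the elements $X_j\otimes X_j$, $Z_j\otimes Z_j$ for $j\ge2$. These elements have order $d_j/2$ and are inverted by $\sigma$. So $H_+$ has type $D'=(d_2/2,\dots,d_n/2)$, and $\sigma$ induces its standard parity.

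The automorphism $1\times\sigma$ fixes $\wt J$, commutes with $G(D)$, and exchanges $H_+$ with $H_-$. Use it to identify these two groups. Then for $U\in\cU(G(D))$ we have $(U\otimes U)_J=U_+\otimes U_+$, where $U_+\in\cU(G(D'))$ is unique up to sign. If $\chi$ has weight $2$ for $D'$, then $U\mapsto\chi(U_+)$ is well defined and has weight $2$ for $D$.

(2) Here $J=K[2]$ equals $2K[4]$, and $J^\perp=2K$ contains it. The radical of $\omega^2$ on $K[4]$ is $K[4]\cap2K$, and the quotient is $\mathbb F_2^2$. For $y\in K[4]$ choose a lift $h\in H^-$, and put
\[
s(y)=\varepsilon(y)\,h^2.
\]
If $hk=zl$ with $h,k,l\in H^-$, then $h^2k^2=z^4l^2=\omega(h,k)^2l^2$ by Appendix \ref{lattice_app}. So $s$ is a homomorphism. It is trivial on $K[2]$, where $\varepsilon=1$ and $h^2=1$. Its image is therefore a $G(D)$-stable enhancement of $J$.

The group $H_J$ is generated by $\T$ and the elements $X_j^2,Z_j^2$ for $j\ge2$. These are inverted by $\sigma$. They have order $d_j/4$ in $H_J$, because $X_j^{d_j/4}$ and $Z_j^{d_j/4}$ belong to $H^-$ and lie over $K[4]\cap 2K$. So $H_J$ has type $(d_2/4,\dots,d_n/4)$, with its standard parity. Composing a character with $U\mapsto U_J$ proves the claim.\qed

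\end{document}
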